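\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bff}{\mathbf f}
\newcommand{\KK}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title{On the Accuracy of the Two-Way Cluster-Robust Standard Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiang and Sasaki (2023) proved that the mean of a two-way clustered array is asymptotically gaussian when its interactive component is spread over many factors. We find the order of the error in this approximation, both for the mean and for the two-way cluster-robust (TWCR) $t$-statistic. The Kolmogorov distance of either statistic from the normal law is bounded above and below by the sum of three explicit spectral quantities. The bounds match up to a truncated Lyapunov ratio and, for the $t$-statistic, the inverse of the smaller number of clusters. They need only two moments, hold for all sample sizes, and have absolute constants. We also obtain a second-order expansion that gives the coverage error of the TWCR interval. With $J$ equally weighted factors the spectral error is of order $1/J$, and weak main effects can raise it to $1/\sqrt J$.
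\end{abstract}

\section{Introduction}

The TWCR standard errors of Cameron, Gelbach and Miller (2011) and Thompson (2011) are used with normal critical values. Menzel (2021) showed that an interaction between row and column shocks can make the limit non-gaussian. Chiang and Sasaki (2023, henceforth CS) then showed that gaussianity returns when the interaction consists of many comparable factors.

The theorem of CS is qualitative. It assumes fourth moments and comparable numbers of rows and columns, and it scales the mean by its true standard deviation. A user would like to know how many factors are enough, and would like to know this for the $t$-statistic that is actually reported.

We answer both questions with two-sided, non-asymptotic bounds. The difficulty is that the variance estimator fluctuates on a larger scale than the error to be measured. With $J$ equal factors its relative error is of order $J^{-1/2}$, whereas the distribution of the $t$-statistic is within order $J^{-1}$ of the normal law in large samples. An argument based on consistency of the standard error therefore cannot give the right rate. The numerator and the denominator must be approximated jointly.

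{\bf Relation to the Literature:}
The closest work after CS is as follows. Le Minh (2026) proves asymptotic normality of studentized $U$-statistics of exchangeable arrays under fourth moments and comparable sample sizes, with a converse for the standardized statistic under compactness. Davezies, D'Haultf\oe uille and Guyonvarch (2025) derive the joint limit of the mean and the variance estimators under compactness. The gaussian model in our appendix is a finite-sample counterpart of their limit. Imai (2025) gives Kolmogorov bounds for high-dimensional, non-studentized statistics, in which the quantity $p$ below enters as $p^{1/4}$ up to logarithms. Sudijono et al.\ (2026) give a Wasserstein bound for two-sided randomized designs by conditioning on one side, as we also do. We know of no earlier matching bounds for the TWCR $t$-statistic that allow the interaction to carry a non-negligible share of the variance.

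That the third and fourth cumulants give the exact rate in a fixed Wiener chaos is due to Nourdin and Peccati (2015). For Student's statistic, see Bentkus and G\"otze (1996) and Hall and Wang (2004). The adjusted normal approximations of Alberink and Bentkus (2001) and Jing et al.\ (2026) have errors that include the variance of the nonlinear part, which here may be the whole variance. Cattaneo et al.\ (2025) give Edgeworth expansions for studentized estimators under small-bandwidth asymptotics. Our proofs use Lindeberg's replacement method, the concentration approach of Chen and Shao (2007), and the Stein equation for asymptotic independence of Pimentel (2022) and Tudor (2023).

\section{How Many Factors Are Enough?}\label{sec:overview}

We begin with a reparametrization of the simulation design of CS. Let $N=T$ and
\begin{equation}\label{eq:design}
D_{it}=J^{-1/2}\sum_{j=1}^J\{\alpha_{ij}\gamma_{tj}+\delta(\alpha_{ij}+\gamma_{tj})\}+\varsigma\,\varepsilon_{it},
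\end{equation}
where all latent variables are independent standard normals. Table \ref{tab:design} shows what our results say about the TWCR $t$-statistic.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\hline\hline
Main effects & Noise & Kolmogorov distance & Coverage of the 95\% interval\\
\hline
$\delta=0$ & $\varsigma=0$ & $\asymp J^{-1}$ & $0.95+0.048/J$\\
$\delta=0$ & $\varsigma=1$ & $\asymp J^{-1}$ & $0.95+0.012/J$\\
$\delta=N^{-1/2}$ & $\varsigma=0$ & $\asymp J^{-1/2}$ & $0.95-0.078/J$\\
$\delta=1$ & any & $O(N^{-1/2})$ & $0.95$\\
\hline\hline
\end{tabular}
\caption{Accuracy in model \eqref{eq:design}. Distances hold up to $O(N^{-1/2})$, and coverages up to $O(J^{-5/4}+N^{-1/2})$. Coefficients are rounded.}\label{tab:design}
\end{table}

The second row shows that idiosyncratic noise does not restore normality when $J$ is fixed, so the corresponding entry in Table 1 of CS needs qualification. The third row shows that weak main effects slow the convergence and reverse the sign of the coverage error.

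\section{The Main Result}\label{sec:main}

Fix any $N,T\ge1$. We make one assumption.

\begin{assumption}\label{a:model}
$D_{it}=f_{NT}(\alpha_i,\gamma_t,\varepsilon_{it})$, where $(\alpha_i)$, $(\gamma_t)$ and $(\varepsilon_{it})$ are mutually independent families of i.i.d.\ Borel random variables. Moreover, $E[D_{11}]=0$ and $0<E[D_{11}^2]<\infty$.
\end{assumption}

Let $\hat\theta=(NT)^{-1}\sum_{i,t}D_{it}$, $\sigma^2=Var(\hat\theta)$ and $\tilde D_{it}=D_{it}-\hat\theta$. The TWCR variance estimator is
\[
\hat\sigma^2=\frac1{(NT)^2}\Big\{\sum_i\Big(\sum_t\tilde D_{it}\Big)^2+\sum_t\Big(\sum_i\tilde D_{it}\Big)^2-\sum_{i,t}\tilde D_{it}^2\Big\}.
\]
Put $S=\hat\theta/\sigma$ and $\hat\tau=\hat\theta/\hat\sigma$, with $\hat\tau=+\infty$ if $\hat\sigma^2\le0$. With $\Phi$ and $\varphi$ the standard normal distribution function and density, we study
\[
\Delta_0=\sup_x|P(S\le x)-\Phi(x)|,\qquad \Delta_1=\sup_x|P(\hat\tau\le x)-\Phi(x)|.
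\]

The Hoeffding decomposition is $S=\sum_ia_i+\sum_tb_t+\sum_{i,t}c_{it}$, where $c_{it}=w_{it}+r_{it}$ and
\begin{align*}
a_i&=\frac{E[D_{it}|\alpha_i]}{N\sigma},&
w_{it}&=\frac{E[D_{it}|\alpha_i,\gamma_t]-E[D_{it}|\alpha_i]-E[D_{it}|\gamma_t]}{NT\sigma},\\
b_t&=\frac{E[D_{it}|\gamma_t]}{T\sigma},&
r_{it}&=\frac{D_{it}-E[D_{it}|\alpha_i,\gamma_t]}{NT\sigma}.
\end{align*}
Write $a_i=a(\alpha_i)$, $b_t=b(\gamma_t)$ and $w_{it}=w(\alpha_i,\gamma_t)$. Let $\mathcal H_\alpha$ and $\mathcal H_\gamma$ be the $L^2$ spaces of the laws of $\alpha_1$ and $\gamma_1$, and put $\ba=\sqrt Na$ and $\bb=\sqrt Tb$. Let $K:\mathcal H_\gamma\to\mathcal H_\alpha$ be the integral operator with kernel $\sqrt{NT}w$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be its singular values. With $\sigma_r^2=NT\,E[r_{11}^2]$,
\[
\|\ba\|^2+\|\bb\|^2+\sum_j\lambda_j^2+\sigma_r^2=1.
\]
The spectral quantities are
\begin{equation}\label{eq:spq}
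s=\ip{\ba}{K\bb},\qquad q=\|K^*\ba\|^2+\|K\bb\|^2,\qquad p=\sum_j\lambda_j^4,\qquad \rho=p+q.
\end{equation}
Here $p$ measures how concentrated the interaction is, while $s$ and $q$ measure its alignment with the main effects. The variance identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:basic}
\lambda_1^4\le\rho\le\lambda_1^2\le1,\qquad 4s^2\le q.
\end{equation}

The influence of single rows, columns and cells is measured by a truncated Lyapunov ratio. Let $\omega(u)=\min(u^2,|u|^3)$, $\mu_i^2=a_i^2+T\,E[c_{i1}^2|\alpha_i]$ and $\nu_t^2=b_t^2+N\,E[c_{1t}^2|\gamma_t]$. Define
\[
\ell=N\,E\omega(\mu_1)+T\,E\omega(\nu_1)+NT\,E\omega(c_{11}),\qquad \ell^+=\ell+\frac1{N\wedge T}.
\]
The condition $\ell\to0$ is the Lindeberg condition for the $\mu_i$, $\nu_t$ and $c_{it}$. If $a_1$, $b_1$ and $c_{11}$ have bounded standardized third absolute moments, Jensen's inequality gives $\ell=O((N\wedge T)^{-1/2})$.

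\begin{theorem}[Exact Order of the Gaussian Approximation]\label{thm:rate}
There are absolute constants $c,C>0$ such that, under Assumption \ref{a:model},
\begin{align*}
c(|s|+\rho)-\ell\ &\le\ \Delta_0\ \le\ C(|s|+\rho+\ell),\\
c(|s|+\rho)-\ell^+\ &\le\ \Delta_1\ \le\ C(|s|+\rho+\ell^+).
\end{align*}
\end{theorem}

\begin{remark}
Theorem 1 of CS follows by applying the first upper bound to the array $E[D_{it}|\alpha_i,\gamma_t]$. Their fourth-moment conditions give $\ell\to0$ by the Cauchy--Schwarz inequality. Their Hall-type condition gives $p\to0$, and hence $|s|+\rho\to0$ by \eqref{eq:basic}. Their cross-moment condition and their assumption that the variance ratio converges are not needed. \qed
\end{remark}

Theorem \ref{thm:rate} rests on an expansion that identifies the leading terms. Define
\begin{align*}
\mathcal E_0(x)&=\Phi(x)-\varphi(x)\Big\{s(x^2-1)+\Big(\frac q2+\frac p4\Big)(x^3-3x)+\frac{s^2}2(x^5-10x^3+15x)\Big\},\\
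\mathcal E_1(x)&=\Phi(x)+\varphi(x)\Big\{s(x^2+1)+\frac q2(x^3-x)+\frac p4(x^3-3x)-\frac{s^2}2(x^5+6x^3-x)\Big\}.
\end{align*}

\begin{theorem}[Second-Order Expansion]\label{thm:exp}
There is an absolute constant $C$ such that, under Assumption \ref{a:model},
\[
\sup_x|P(S\le x)-\mathcal E_0(x)|\le C(\rho^{5/4}+\ell),\qquad
\sup_x|P(\hat\tau\le x)-\mathcal E_1(x)|\le C(\rho^{5/4}+\ell^+).
\]
\end{theorem}

No smoothness of the distribution of the data is assumed. Two corollaries follow at once.

\begin{corollary}[Coverage]\label{cor:cov}
Under Assumption \ref{a:model}, uniformly in $x\ge0$,
\[
P(|\hat\tau|\le x)=2\Phi(x)-1+x\varphi(x)\Big\{q(x^2-1)+\frac p2(x^2-3)-s^2(x^4+6x^2-1)\Big\}+O(\rho^{5/4}+\ell^+).
\]
\end{corollary}

At the 95\% level the expansion reads $0.95+0.325q+0.048p-4.216s^2$, after rounding. To this order, under-coverage can arise only through $s$, which vanishes unless both main effects are present.

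\begin{corollary}[Validity]\label{cor:iff}
Along any sequence of arrays with $\ell^+\to0$, the following are equivalent: (i) $\hat\tau\stackrel d\to N(0,1)$; (ii) $S\stackrel d\to N(0,1)$; (iii) $\lambda_1\to0$.
\end{corollary}

Corollary \ref{cor:iff} needs no compactness and no relation between $N$ and $T$. In particular, the randomness of $\hat\sigma$ cannot offset the non-gaussianity of $\hat\theta$ when $\ell^+\to0$.

\section{Examples}\label{sec:examples}

We first derive Table \ref{tab:design}, and then show that the additive terms in Theorem \ref{thm:rate} are needed.

\begin{example}
In model \eqref{eq:design}, put $v=1+2N\delta^2+\varsigma^2$. The operator $K$ has $J$ singular values equal to $(Jv)^{-1/2}$. The coordinates of $\ba$ and $\bb$ along the singular functions all equal $\sqrt N\delta(Jv)^{-1/2}$. Hence
\[
s=\frac{N\delta^2}{J^{1/2}v^{3/2}},\qquad q=\frac{2N\delta^2}{Jv^2},\qquad p=\frac1{Jv^2}.
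\]
Since $a_1$, $b_1$ and $c_{11}$ are gaussian polynomials of degree at most two, $\ell=O(N^{-1/2})$ uniformly in $(J,\delta,\varsigma)$. The table follows from Theorem \ref{thm:rate} and Corollary \ref{cor:cov}. \qed
\end{example}

\begin{example}[The upper bounds]
Let $D_{it}=\alpha_i$ and $T\ge2$, so that $s=\rho=0$. If the $\alpha_i$ are random signs and $N$ is even, then $\ell=N^{-1/2}$ and both statistics have an atom of this order at zero. If the $\alpha_i$ are standard normal and $N\to\infty$ with $T$ fixed, then $\ell\to0$ and $\hat\tau\stackrel d\to N(0,T/(T-1))$. Thus neither $\ell$ nor $1/(N\wedge T)$ can be replaced by a term of smaller order. \qed
\end{example}

\begin{example}[The lower bounds]\label{ex:lower}
One might hope that $\Delta_0$ and $\Delta_1$ are at least $c(|s|+\rho)$, with nothing subtracted. This is false, however large $N$ and $T$ are. Let $I_i$ be i.i.d.\ Bernoulli$(\pi/N)$ with $\pi$ small, and let $\gamma_t$ and $\varepsilon_{it}$ be standard normal.

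For $D_{it}=(1-2NI_i)\gamma_t$ we have $\hat\theta=(1-2\sum_iI_i)\,T^{-1}\sum_t\gamma_t$. The first factor equals $\pm1$ with probability $1-O(\pi^2)$, and its second moment is $1+O(\pi^2)$. Hence $\Delta_0=O(\pi^2)$, although $q=4\pi+O(\pi^2)$.

For $D_{it}=\varepsilon_{it}+MI_i\gamma_t$, the data equal $(\varepsilon_{it})$ with probability at least $1-\pi$. Hence $\Delta_1=O(\pi+(N\wedge T)^{-1/2})$ for every $M$, although $p\ge1/2$ for large $M$. \qed
\end{example}

\section{Discussions}

Table \ref{tab:lit} compares our result with the closest ones.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
Reference & Moments & Studentized & Spectral part of the error\\
\hline\hline
CS & four & no & $o(1)$\\
Imai (2025) & four & no & upper bound, $p^{1/4}$ up to logarithms\\
Le Minh (2026) & four & yes & $o(1)$\\
This paper & two & yes & exact order $|s|+p+q$\\
\hline
\end{tabular}
\caption{Gaussian approximation when the interaction is not negligible.}\label{tab:lit}
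\end{table}

The number of factors governs accuracy only in part. When $s=0$, the error is of order $\rho$, and to leading order the 95\% interval is conservative. When both main effects load on the interactive factors, the one-sided error can be of order $\sqrt\rho$, and the two-sided interval can under-cover.

The results have two limitations. The constants are not computed, and the expansions identify the leading error only when it exceeds $\ell^+$. Also, we do not characterize normality of $\hat\tau$ without a Lindeberg condition, as Gin\'e, G\"otze and Mason (1997) do for Student's statistic. Example \ref{ex:lower} shows that such a characterization could not be stated in terms of the untruncated quantities \eqref{eq:spq}.

\appendix
\section*{Appendix}
\section{Auxiliary Results}

Constants in $\lesssim$ and $O(\cdot)$ are absolute, or depend only on a fixed exponent. All Hilbert spaces are separable, and $\|\cdot\|_k$ is the $L^k$ norm. We use two published inequalities, valid for $k\ge2$.
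\begin{itemize}
\item Rosenthal's inequality (Pinelis, 1994): independent centered Hilbert-valued $X_j$ satisfy $E\|\sum X_j\|^k\le C_k\{(\sum E\|X_j\|^2)^{k/2}+\sum E\|X_j\|^k\}$.
\item Hypercontractivity (Janson, 1997, Chapter 5): a polynomial $X$ of degree at most $d$ in a gaussian family, or an $L^2$ limit of such polynomials, satisfies $\|X\|_k\le C_{k,d}\|X\|_2$.
\end{itemize}
We also use the elementary facts
\begin{equation}\label{eq:omega}
\omega(ku)\le k^3\omega(u)\ \ (k\ge1),\qquad \omega(\|X\|_2)\le\tfrac32E\omega(X),\qquad \|X\|_6\lesssim\mu\ \Rightarrow\ \|\omega(X)\|_2\lesssim\omega(\mu).
\end{equation}
The second is Jensen's inequality for the convex function equal to $v^{3/2}$ on $[0,1]$ and to $(3v-1)/2$ beyond. The third follows from $\omega(X)\le(1+|X|/\mu)^3\omega(\mu)$.

Call $h$ \emph{$(L,k)$-smooth}, with $L\ge1$, if $|h|\le1$ and its first three derivatives at $y$ have norm at most $L(1+\|y\|)^k$.

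\begin{lemma}[Replacement]\label{lem:swap}
Let $(x_j,z_j,m_j)_{j\le n}$ be i.i.d., with $x_j$ and $z_j$ Hilbert-valued, $Ex_j=0$, $\|x_j\|\le m_j$, and $\|z_j\|\le m_j^2$ whenever $m_j\le1$. Let $\Lambda=nE\omega(m_1)$, $M\ge1\vee nEm_1^2$, and $\|\bar z-nE[z_1\one\{m_1\le1\}]\|\le\Lambda$. Let $X$ be centered gaussian with the covariance of $\sum x_j$. If $h$ is $(L,k)$-smooth, then
\[
\Big|Eh\Big(\sum x_j,\sum z_j\Big)-Eh(X,\bar z)\Big|\le C_kLM^{C_k}\Lambda .
\]
\end{lemma}

\begin{proof}
We may assume $\Lambda\le1$. Put $(x_j',z_j')=(x_j,z_j)\one\{m_j\le1\}$. This changes the sums with probability at most $\Lambda$. Now replace $(x_j',z_j')$, one index at a time, by $(g_j,\bar z/n)$, where the $g_j$ are independent centered gaussian vectors with the covariance of $x_1$. By Rosenthal's inequality, every intermediate sum has $L^m$ norm at most $C_mM$.

At each step, expand $h$ around the sum $y$ of the other terms, to second order in $x$ and first order in $z$. The Taylor polynomials differ in conditional mean by $O(L(1+\|y\|)^k\Lambda/n)$. Indeed, $\|Ex_1'\|$, $E\|x_1-x_1'\|^2$ and $\|Ez_1'-\bar z/n\|$ are all at most $\Lambda/n$.

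The remainder for $(x_j',z_j')$ is $O(L(1+\|y\|)^km_j^3\one\{m_j\le1\})$. For the gaussian term, put $e=\|m_1\|_2$. By \eqref{eq:omega}, $e\lesssim1$ and $e^3\lesssim\Lambda/n$, and also $\|\bar z\|/n\le2e^2$. Its remainder therefore has conditional mean $O(L(1+\|y\|)^ke^3)$. Summing over the $n$ steps proves the lemma.
\end{proof}

The next lemma handles indicator functions at the same cost.

\begin{lemma}[A Random Threshold]\label{lem:stein}
Let $(g_j,k_j,z_j,m_j)_{j\le n}$ be i.i.d., with $g_j,z_j$ real and $k_j$ Hilbert-valued. Suppose that $Eg_1=0$, $Ek_1=0$, $E[g_1k_1]=0$, $nEg_1^2=1$, $|g_j|+\|k_j\|\le m_j$ and $|z_j|\le m_j^2$. Let $\Lambda=nE\omega(m_1)$. Let $\Psi$ be a $C^2$ function with $|\Psi|\ge d\ge0$, and let $M\ge1$ bound $nEm_1^2$, $\|D\Psi\|$ and $\|D^2\Psi\|$. There is an absolute constant $C_0$ such that, for every $m\ge0$,
\[
\Big|P\Big(\sum g_j\le\Psi\big(\textstyle\sum k_j,\sum z_j\big)\Big)-E\Phi\Big(\Psi\big(\textstyle\sum k_j,\sum z_j\big)\Big)\Big|\le2\Lambda+C_mM^{C_0}(1+d)^{-m}\Lambda .
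\]
\end{lemma}

\begin{proof}
We may assume $\Lambda\le1/2$. Write $\vartheta=(1+d)^{-m}$, and let $\preceq$ denote an inequality up to a factor $C_mM^C$ with $C$ absolute. Put $\bar m_j=m_j\one\{m_j\le1\}$ and
\[
u_j=(g_j',y_j)=(g_j,(k_j,z_j))\one\{m_j\le1\}.
\]
This truncation costs at most $2\Lambda$. We have $\|u_j\|\le2\bar m_j$, $nE\bar m_1^3\le\Lambda$, $\|nEy_1\|\le2M$ and
\begin{equation}\label{eq:mom}
|nEg_1'|+|nEg_1'^2-1|+\|nE[g_1'y_1]\|\le4\Lambda .
\end{equation}
Let $X=(W,Y)=\sum_{j\le n}u_j$, $X'=(W',Y')=X-u_n$, and $F(w,y)=w-\Psi(y)$, so that $\|DF\|\le2M$. By Rosenthal's inequality, every moment of $W$ and $W'$ is bounded independently of $M$.

\medskip\noindent\textbf{Concentration.} We claim that, for all $\epsilon\ge0$,
\begin{equation}\label{eq:conc}
P(|F(X')|\le\epsilon,\ |W'|\ge d-1)\preceq\vartheta(\epsilon+\Lambda).
\end{equation}
By monotonicity and the bound $P(|W'|\ge d-1)\preceq\vartheta$, it suffices to treat $C_1M^2\Lambda\le\epsilon\le1$, where $C_1$ is a large constant.

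Let $h$ be continuous, with slope one on $[-2\epsilon,2\epsilon]$ and slope zero elsewhere. If $d>0$, then $\Psi$ has constant sign. Let $h$ vanish on the left if $\Psi\ge d$, and on the right otherwise. In all cases $|h(F(X))|\le4\epsilon\one\{|W|\ge d-2\}$.

Let $E_j$ integrate out $u_j$, and put $\mathcal L=\sum_j\{F(X)-E_jF(X)\}$. Taylor's formula at $X$ gives
\[
|\mathcal L|\lesssim M\|X-EX\|+M\Big(\sum_j\bar m_j^2+M\Big),
\]
so $\|\mathcal L\|_2\preceq1$. Let $(u_*,\bar m_*)$ be an independent copy of $(u_n,\bar m_n)$, and put $\Upsilon=F(X'+u_n)-F(X'+u_*)$. By exchangeability,
\begin{equation}\label{eq:dir}
\frac n2E\big[\Upsilon\{h(F(X'+u_n))-h(F(X'+u_*))\}\big]=E[\mathcal L\,h(F(X))]\preceq\vartheta\epsilon .
\end{equation}
The integrand on the left is nonnegative. It equals $\Upsilon^2$ when $|F(X')|\le\epsilon$ and $I=1$, where $I=\one\{\bar m_n\vee\bar m_*\le\epsilon/(4M)\}$.

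Taylor's formula at $X'$ and \eqref{eq:mom} give $nE[\Upsilon(g_n'-g_*')|X']=2+O(M^2\Lambda)$. Inserting $I$ changes this by $O(M^2\Lambda/\epsilon)$, so the result is at least one if $C_1$ is large. Since $nE(g_n'-g_*')^2\le2$, the Cauchy--Schwarz inequality yields $nE[\Upsilon^2I|X']\ge1/2$. The left side of \eqref{eq:dir} is thus at least $P(|F(X')|\le\epsilon)/4$, which proves \eqref{eq:conc}.

\medskip\noindent\textbf{Stein's equation.} The continuous function $\mathsf f(w,z)=\Phi(w\wedge z)\{1-\Phi(w\vee z)\}/\varphi(w)$ satisfies
\[
\partial_w\mathsf f-w\mathsf f=\one\{w\le z\}-\Phi(z),
\]
where derivatives on the diagonal are taken from the side $w<z$. On that side, $\mathsf f$ is the product of $1-\Phi(z)$ and $\int_0^\infty e^{wu-u^2/2}du$. Also, $\mathsf f(w,z)=\mathsf f(-w,-z)$. Differentiating the product shows that the first derivatives of $\mathsf f$ are bounded. It also shows that, on each side of the diagonal, all derivatives of order at most two are bounded by $C_m(1+|w|)^{m+1}(1+|z|)^{-m}$.

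Put $\mathsf H(w,y)=\mathsf f(w,\Psi(y))$. The segment from $X'$ to $X$ can meet $\{F=0\}$ only on the event $\mathcal C=\{|F(X')|\le4M\bar m_n,\ |W'|\ge d-1\}$. Hence, with $\mathcal R=\vartheta(1+|W'|)^{m+1}\bar m_n+\one_{\mathcal C}$,
\[
|\mathsf H(X)-\mathsf H(X')-D\mathsf H(X')u_n|\preceq\bar m_n\mathcal R,\qquad
|\partial_w\mathsf H(X)-\partial_w\mathsf H(X')|\preceq\mathcal R .
\]
By independence and \eqref{eq:conc}, $E[\mathcal R|u_n,\bar m_n]\preceq\vartheta(\bar m_n+\Lambda)$. Using $E[W\mathsf H(X)]=nE[g_n'\mathsf H(X)]$ and \eqref{eq:mom}, we obtain
\[
|E[W\mathsf H(X)]-E\partial_w\mathsf H(X')|\preceq\vartheta\Lambda,\qquad
|E\partial_w\mathsf H(X)-E\partial_w\mathsf H(X')|\preceq\vartheta(E\bar m_1+\Lambda).
\]
Finally, $E\bar m_1\le E\bar m_1^3/E\bar m_1^2\le2\Lambda$, because $nE\bar m_1^2\ge1/2$. Stein's equation completes the proof.
\end{proof}

We now return to the array, and assume $\ell\le1$. Define
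\begin{gather*}
U_i=a_i+\sum_tc_{it},\qquad V_t=b_t+\sum_ic_{it},\qquad c_i=(c_{it})_{t\le T},\qquad m_i=|U_i|+\|c_i\|,\\
\kappa_t=\sqrt Nw(\cdot,\gamma_t)\in\mathcal H_\alpha,\qquad v_t=NE[r_{1t}^2|\gamma_t].
\end{gather*}
Then $\nu_t^2=b_t^2+\|\kappa_t\|^2+v_t$. The event $\mathcal A=\{\max_t\nu_t\le1\}$ has probability at least $1-\ell$. With $\one_t=\one\{\nu_t\le1\}$, put
\[
\Theta=1+\Big|\sum_tb_t\one_t\Big|+\Big\|\sum_t\kappa_t\one_t\Big\|+\sum_t\nu_t^2\one_t .
\]
The first two sums have means of norm at most $\ell$. By Rosenthal's inequality, every moment of $\Theta$ is bounded.

\begin{lemma}[Weights]\label{lem:weight}
For every $k\ge0$, $NE[\omega(m_1)\Theta^k]\le C_k\ell$.
\end{lemma}

\begin{proof}
Condition on $\alpha_1$, which is independent of $\Theta$. The $c_{1t}$ are then i.i.d.\ and centered, with $TEc_{11}^2\le\mu_1^2$. Put $c_t'=c_{1t}\one\{|c_{1t}|\le\mu_1\}$, so that $|TEc_1'|\le\mu_1$. By Rosenthal's inequality, $m'=|a_1+\sum_tc_t'|+(\sum_tc_t'^2)^{1/2}$ satisfies $\|m'\|_6\lesssim\mu_1$. Hence $E[\omega(m')\Theta^k]\lesssim\omega(\mu_1)$ by \eqref{eq:omega}.

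The number $n_1$ of indices $t$ with $|c_{1t}|>\mu_1$ is binomial with mean at most one. Since $m_1\le m'+2n_1\max_t|c_{1t}|$,
\[
\omega(m_1)\lesssim\omega(m')+n_1^3\sum_t\omega(c_{1t}).
\]
Deleting column $t$ changes $n_1$ by at most one and $\Theta$ by at most three, and makes both independent of $c_{1t}$. Thus $E[n_1^3\Theta^k\omega(c_{1t})]\lesssim E\omega(c_{11})$. Sum over $t$, integrate over $\alpha_1$, and multiply by $N$.
\end{proof}

Given $\gamma=(\gamma_t)_t$, the rows are i.i.d., and $(U_i,c_i)$ is centered. With $\bA=\ba+\sum_t\kappa_t$, direct computation gives
\[
Q:=NE[U_1^2|\gamma]=\|\bA\|^2+\sum_tv_t,\qquad \beta_t:=NE[U_1c_{1t}|\gamma]=\ip{\kappa_t}{\bA}+v_t .
\]
We track the vector $\Xi=(B,U,Q,\Gamma,H,P_1,P_2)$, where
\begin{gather*}
B=\sum_tb_t,\qquad U=\sum_iU_i,\qquad \Gamma=\sum_i(U_i^2-\|c_i\|^2),\\
H=\sum_tV_t^2,\qquad P_1=\sum_t\beta_tV_t,\qquad P_2=\sum_t\beta_t^2 .
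\end{gather*}
Then $S=B+U$. We will see that $\Omega=\Gamma+H$ approximates $\hat\sigma^2/\sigma^2$.

To define the gaussian counterpart $\Xi^\circ$, take independent isonormal processes $\xi$ on $\mathcal H_\alpha$ and $\zeta$ on $\mathcal H_\gamma$, and an independent standard normal $Z_0$. Since $K$ is Hilbert--Schmidt, $\bA^\circ=\ba+K\zeta$ and $\bB^\circ=\bb+K^*\xi$ are well-defined gaussian vectors. Put
\begin{gather*}
B^\circ=\zeta(\bb),\qquad U^\circ=\xi(\bA^\circ)+\sigma_rZ_0,\qquad Q^\circ=\|\bA^\circ\|^2+\sigma_r^2,\qquad \Gamma^\circ=\|\bA^\circ\|^2-\sum_j\lambda_j^2,\\
H^\circ=\|\bB^\circ\|^2+\sigma_r^2,\qquad P_1^\circ=\ip{K^*\bA^\circ}{\bB^\circ},\qquad P_2^\circ=\|K^*\bA^\circ\|^2 .
\end{gather*}
Also put $S^\circ=B^\circ+U^\circ$ and $\Omega^\circ=\Gamma^\circ+H^\circ$. Every moment of $\Xi^\circ$ is bounded.

\begin{lemma}[Smooth Invariance]\label{lem:inv}
If $h:\mathbb R^7\to\mathbb R$ is $(L,k)$-smooth, then $|Eh(\Xi)-Eh(\Xi^\circ)|\le C_kL\ell$.
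\end{lemma}

\begin{proof}
\textbf{Rows.} Condition on $\gamma\in\mathcal A$. Apply Lemma \ref{lem:swap} to $x_i=(U_i,c_i)$, $z_i=U_i^2-\|c_i\|^2$ and $m_i$, with $\bar z=NE[z_1|\gamma]$. The vector $\Xi$ is a quadratic function of $(\sum x_i,\sum z_i)$. The quantities $|B|$, $\|(b_t)_t\|$, $Q$, $\|\beta\|$ and $NE[m_1^2|\gamma]$ are all $O(\Theta^2)$. The conditional error is therefore at most $C_kL\Theta^{C_k}NE[\omega(m_1)|\gamma]$, which has mean $O(L\ell)$ by Lemma \ref{lem:weight}.

To realize the gaussian vector, take independent standard normals $\eta_t$ and put $Y_t=\xi(\kappa_t)+\sqrt{v_t}\eta_t$. Comparing covariances shows that, at a cost $O(L\ell)$, we may redefine
\[
V_t=b_t+Y_t,\qquad U=\xi(\ba)+\sum_tY_t,\qquad \Gamma=\|\bA\|^2-\sum_t\|\kappa_t\|^2 .
\]

\textbf{Columns.} Now condition on $\xi$. Since $\xi(\kappa_t)=T^{-1/2}(K^*\xi)(\gamma_t)$, the vectors
\[
x_t=(b_t,Y_t,\kappa_t),\qquad z_t=\big(V_t^2,\ \|\kappa_t\|^2,\ v_t,\ V_t\kappa_t,\ \kappa_t\otimes\kappa_t;\ \ v_tV_t,\ v_t\kappa_t,\ v_t^2\big)
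\]
are i.i.d.\ over $t$, and $x_t$ is centered. Here $\kappa_t\otimes\kappa_t$ carries the Hilbert--Schmidt norm. The vector $\Xi$ is a fixed polynomial in $\ba$, $\xi(\ba)$, $\sum x_t$ and $\sum z_t$, because
\begin{align*}
P_1&=\big\langle{\textstyle\sum}V_t\kappa_t,\bA\big\rangle+{\textstyle\sum}v_tV_t,\\
P_2&=\big\langle\bA,({\textstyle\sum}\kappa_t\otimes\kappa_t)\bA\big\rangle+2\big\langle{\textstyle\sum}v_t\kappa_t,\bA\big\rangle+{\textstyle\sum}v_t^2 .
\end{align*}

Take the envelope $\tilde m_t=C(\nu_t+|Y_t|)$ with $C$ large. The first five coordinates of $z_t$ have joint norm at most $\tilde m_t^2/2$. The last three have joint norm at most $\tilde m_t^3/2$ when $\tilde m_t\le1$. Lemma \ref{lem:swap} thus applies with
\[
\bar z=\Big(H^\circ,\ \sum_j\lambda_j^2,\ \sigma_r^2,\ K\bB^\circ,\ KK^*;\ \ 0,\ 0,\ 0\Big),
\]
whose first five coordinates are those of $TE[z_1|\xi]$. The gaussian version of $\sum x_t$ is $(\zeta(\bb),\ \zeta(K^*\xi)+\sigma_rZ_0,\ K\zeta)$. Since $\zeta(K^*\xi)=\xi(K\zeta)$, these substitutions turn $\Xi$ into $\Xi^\circ$.

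The error is at most $C_kLT\,E[(1+|\xi(\ba)|+\|K^*\xi\|)^{C_k}\omega(\tilde m_1)]$. Given $\gamma_1$, we have $\|\tilde m_1\|_6\lesssim\nu_1$. The conditional Cauchy--Schwarz inequality and \eqref{eq:omega} therefore bound the error by $O(LT\,E\omega(\nu_1))=O(L\ell)$.
\end{proof}

Let $Q_0=EQ^\circ=1-\|\bb\|^2$ and $H_0=EH^\circ=1-\|\ba\|^2$. Define
\[
e=(Q-Q_0,\ H-H_0,\ \Omega-1,\ P_1,\ P_2),\qquad \mathcal D=(1+B^2+U^2)^3\|e\|^2,
\]
and define $e^\circ$ and $\mathcal D^\circ$ in the same way from $\Xi^\circ$. We have
\[
Var(Q^\circ)+Var(H^\circ)=4q+4p,\qquad E\Omega^\circ=1,\qquad EP_2^\circ\le\rho,\qquad (P_1^\circ)^2\le P_2^\circ H^\circ .
\]
Hypercontractivity then gives $E\|e^\circ\|^k\le C_k\rho^{k/2}$. Fix a small absolute constant $c_1>0$, and apply Lemma \ref{lem:inv} to a smooth cutoff of $\mathcal D$. With Markov's inequality, this yields
\begin{equation}\label{eq:good}
P(\mathcal D^\circ\ge c_1)\lesssim\rho^2,\qquad P(\mathcal D\ge c_1)\lesssim\rho^2+\ell .
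\end{equation}

\section{Proof of Theorem \ref{thm:exp}}

The functions $\mathcal E_0$ and $\mathcal E_1$ are uniformly bounded, so we may assume $\ell\le1$. Transposing the array does not change $S$, $\Omega$, $\hat\tau$, $s$, $q$, $p$ or $\ell$. In Steps 1--3 we may therefore assume $Q_0\ge1/2$.

To treat both statistics together, let $\psi$ be one of two functions. The first is $\psi_0\equiv1$. The second is a fixed smooth $\psi_1:\mathbb R\to[1/2,2]$ with bounded derivatives and $\psi_1(v)=\sqrt v$ on $[1/2,2]$. Write
\[
F(x)=P(S\le x\psi(\Omega)),\qquad F^\circ(x)=P(S^\circ\le x\psi(\Omega^\circ)).
\]

\medskip\noindent\textbf{Step 1: Passing to the gaussian model.}
We show that
\begin{equation}\label{eq:kolm}
\sup_x|F(x)-F^\circ(x)|\lesssim\rho^2+\ell .
\end{equation}
The idea is to separate the dependence of $\Omega$ on $U$, and then to solve the inequality $S\le x\psi(\Omega)$ for $U$.

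Fix a smooth $\chi:\mathbb R\to[-2,2]$ that is the identity on $[-1,1]$ and has compactly supported derivative. Put $\chi_\epsilon(y)=\epsilon\chi(y/\epsilon)$ and $\bar Q=Q_0+\chi_{1/8}(Q-Q_0)\in[1/4,5/4]$. Define
\[
Z=\frac U{\sqrt{\bar Q}},\qquad y_3=\frac{P_2}{\bar Q},\qquad y_2=\frac{P_1}{\sqrt{\bar Q}}-Zy_3,\qquad y_1=H-2Zy_2-Z^2y_3 .
\]
Then, identically, $S=B+\sqrt{\bar Q}Z$ and $\Omega=\Gamma+y_1+2Zy_2+Z^2y_3$.

Let $R=1+x^2+B^2$ and $\epsilon=c_2/R$, where $c_2$ is a small absolute constant. Consider the equation in $z$
\begin{equation}\label{eq:root}
B+\sqrt{\bar Q}\,z=x\,\psi\big(\Gamma+\chi_4(y_1)+2z\chi_\epsilon(y_2)+z^2\chi_\epsilon(y_3)\big).
\end{equation}
Every root satisfies $|z|\le6\sqrt R$. On that interval the left side has slope at least $1/2$, and the right side has slope at most $28c_2\|\psi'\|_\infty\le1/4$. There is thus a unique root $z_*$, and the left side is at most the right side exactly when $z\le z_*$.

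By implicit differentiation, the derivatives of $z_*$ of orders one to three in $(B,\bar Q,\Gamma,y_1,y_2,y_3)$ are $O(R^C)$. Since $1/2\le\psi\le2$,
\begin{equation}\label{eq:d}
|z_*|\ge d:=\tfrac12\big(\tfrac12|x|-|B|\big)_+,\qquad R\lesssim(1+d)^2(1+B^2).
\end{equation}
Every derivative of $\Phi$ at $z_*$ is $O(e^{-d^2/4})$. It follows that $\Pi_x(\Xi):=\Phi(z_*)$ is $(L,k)$-smooth with absolute $L$ and $k$, uniformly in $x$.

Suppose that $\mathcal D<c_1$, with $c_1$ small relative to $c_2$. Then $\bar Q=Q$ and $|y_1|\le4$. If $|x|\le2|S|$, then $R\lesssim1+B^2+U^2$, and so $|y_2|+|y_3|\le\epsilon$. No cutoff is then active, and $S\le x\psi(\Omega)$ is equivalent to $Z\le z_*$. If $|x|>2|S|$, both inequalities are equivalent to $x>0$. By \eqref{eq:good},
\[
F(x)=P(Z\le z_*)+O(\rho^2+\ell).
\]

Next condition on $\gamma\in\mathcal A$ with $|Q-Q_0|\le1/8$, so that $\bar Q=Q$. The excluded event has probability $O(\rho^2+\ell)$. Put
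\[
g_i=U_i/\sqrt Q,\qquad k_i=c_i-U_i\beta/Q,\qquad z_i=U_i^2-\|c_i\|^2 .
\]
These satisfy the moment conditions of Lemma \ref{lem:stein}, with envelope $C\Theta^2m_i$. With $V_\perp=(b_t)_t+\sum_ik_i$,
\[
Z=\sum_ig_i,\qquad \Gamma=\sum_iz_i,\qquad y_1=\|V_\perp\|^2,\qquad y_2=\ip{\beta}{V_\perp}/\sqrt Q .
\]
Also, $B$ and $y_3$ are fixed by the conditioning. Hence $z_*=\Psi(\sum k_i,\sum z_i)$ for a function $\Psi$ with $|\Psi|\ge d$. Since $\chi'$ has compact support, Lemma \ref{lem:stein} applies with $M\lesssim(R\Theta)^C$.

We have $|B|\le\Theta$. By \eqref{eq:d}, a large absolute exponent $m$ in that lemma absorbs the power of $R$. The conditional error is therefore $O(\Theta^{C}NE[\omega(m_1)|\gamma])$, uniformly in $x$. Lemmas \ref{lem:weight} and \ref{lem:inv} now give
\[
F(x)=E\Pi_x(\Xi)+O(\rho^2+\ell)=E\Pi_x(\Xi^\circ)+O(\rho^2+\ell).
\]

In the gaussian model, condition on $\zeta$ with $|Q^\circ-Q_0|\le1/8$. Then $Z=U^\circ/\sqrt{Q^\circ}$ is standard normal and independent of $\bB_\perp=\bB^\circ-U^\circ K^*\bA^\circ/Q^\circ$. Moreover, $y_1=\sigma_r^2+\|\bB_\perp\|^2$ and $y_2=\ip{K^*\bA^\circ}{\bB_\perp}/\sqrt{Q^\circ}$, while $B^\circ$, $\Gamma^\circ$ and $y_3$ are fixed. So $Z$ is conditionally independent of $z_*$. The same comparison of events as above yields
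\begin{equation}\label{eq:FPi}
F^\circ(x)=E\Pi_x(\Xi^\circ)+O(\rho^2).
\end{equation}
This proves \eqref{eq:kolm}.

\medskip\noindent\textbf{Step 2: The form of the expansion.}
Regard $\Pi_x$ as a function of $(B,U,e)$, and expand it to second order in $e$ at $e=0$. By the smoothness of $\Pi_x$, the remainder at $\Xi^\circ$ has mean $O(\rho^{3/2})$, uniformly in $x$.

At $e=0$ we have $z_*=(x-B)/\sqrt{Q_0}$, and no cutoff is active nearby. Implicit differentiation of \eqref{eq:root} shows that each first or second derivative of $\Pi_x$ in $e$ at $e=0$ equals $\varphi((x-B)/\sqrt{Q_0})$ times a polynomial in $(x,B,U)$ of bounded degree.

The conditional mean of a gaussian polynomial given $B^\circ$ is a polynomial in $B^\circ$ of no larger degree. Also, $B^\circ\sim N(0,1-Q_0)$. Hence the constant term of the expansion has mean $\Phi(x)$, and every other term has mean $\varphi(x)$ times a polynomial in $x$. With \eqref{eq:FPi}, we obtain
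\begin{equation}\label{eq:form}
\sup_x|F^\circ(x)-\Phi(x)-\varphi(x)\mathcal P(x)|\lesssim\rho^{3/2}
\end{equation}
for a polynomial $\mathcal P$ of degree at most an absolute constant $d_0\ge5$. Its coefficients are bounded, because $\sup|\varphi\mathcal P|\lesssim1$.

The variable $\tau^\circ=S^\circ/\psi(\Omega^\circ)$ has bounded moments of every order. Integrate by parts, using \eqref{eq:form} for $|x|\le\rho^{-1/(4j)}$ and moment bounds elsewhere. For each fixed $j\ge1$, this gives
\begin{equation}\label{eq:m1}
E(\tau^\circ)^j=\int x^j\,d(\Phi+\varphi\mathcal P)+O(\rho^{5/4}).
\end{equation}

\medskip\noindent\textbf{Step 3: The coefficients.}
On $\mathcal H_\alpha\oplus\mathcal H_\gamma\oplus\mathbb R$, put $X=(\xi,\zeta,Z_0)$, $\bff=(\ba,\bb,\sigma_r)$ and $\KK(u,v,t)=(Kv,K^*u,0)$. Let $y=\Omega^\circ-1$. Then
\[
S^\circ=X(\bff)+\tfrac12\ip X{\KK X},\qquad y=2X(\KK\bff)+\|\KK X\|^2-\tr\KK^2,
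\]
where $\frac12\ip X{\KK X}$ denotes the centered quadratic form $\xi(K\zeta)$. With $\mathbf g=z\bff+2v\KK\bff$ and $\mathbb M=z\KK+2v\KK^2$, the gaussian integral gives, for small $(z,v)$,
\[
\log Ee^{zS^\circ+vy}=\frac12\ip{\mathbf g}{(I-\mathbb M)^{-1}\mathbf g}+\sum_{k\ge2}\frac{\tr\mathbb M^k}{2k}.
\]

The coefficient of $z^iv^j$ is a numerical combination of $\ip{\bff}{\KK^{k-2}\bff}$ and $\tr\KK^k$, where $k=i+2j$. We have
\[
\ip{\bff}{\KK\bff}=2s,\qquad \ip{\bff}{\KK^2\bff}=q,\qquad \tr\KK^3=0,\qquad \tr\KK^4=2p .
\]
For $k\ge5$, both quantities are $O(\lambda_1\rho)=O(\rho^{5/4})$. Up to coefficients of that order, the series is
\begin{equation}\label{eq:cgf}
\frac{z^2}2+s(z^3+4zv)+q\Big(\frac{z^4}2+3z^2v+2v^2\Big)+p\Big(\frac{z^4}4+2z^2v+2v^2\Big).
\end{equation}

Let $\He_k$ be the Hermite polynomials, so that $\int e^{zx}\He_k(x)\varphi(x)\,dx=z^ke^{z^2/2}$. Exponentiate \eqref{eq:cgf} and use $s^2\le\rho$. For $k=0,1,2$ and each fixed $j$, we obtain $E[(S^\circ)^jy^k]=\int x^jh_k(x)\,dx+O(\rho^{5/4})$, where
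\begin{align*}
h_0&=\varphi\big\{1+s\He_3+(\tfrac q2+\tfrac p4)\He_4+\tfrac12s^2\He_6\big\},\\
h_1&=\varphi\big\{4s\He_1+(3q+2p)\He_2+4s^2\He_4\big\},\\
h_2&=\varphi\big\{4q+4p+16s^2\He_2\big\}.
\end{align*}
Using $(\varphi\He_k)'=-\varphi\He_{k+1}$ and collecting terms, we find
\[
\mathcal E_0(x)=\int_{-\infty}^xh_0,\qquad \mathcal E_1(x)=\mathcal E_0(x)+\frac x2h_1(x)-\frac x8h_2(x)+\frac{x^2}8h_2'(x).
\]
Integration by parts gives
\[
\int x^jd\mathcal E_1=\int x^j\Big\{h_0-\frac j2h_1+\frac{j(j+2)}8h_2\Big\}dx,
\]
while $\psi_1(1+y)^{-j}=1-\frac j2y+\frac{j(j+2)}8y^2+O(|y|^3)$. Therefore, for $\psi=\psi_\iota$ with $\iota\in\{0,1\}$,
\[
E(\tau^\circ)^j=\int x^j\,d\mathcal E_\iota+O(\rho^{5/4}).
\]

Compare this with \eqref{eq:m1} for $j=1,\dots,d_0+1$. The polynomial $\mathcal P-(\mathcal E_\iota-\Phi)/\varphi$ has $L^2(\varphi)$ inner products $O(\rho^{5/4})$ with $1,x,\dots,x^{d_0}$. Its coefficients are thus $O(\rho^{5/4})$. With \eqref{eq:kolm} and \eqref{eq:form},
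\begin{equation}\label{eq:FE}
\sup_x|F(x)-\mathcal E_\iota(x)|\lesssim\rho^{5/4}+\ell .
\end{equation}
For $\iota=0$, this is the first claim of the theorem.

\medskip\noindent\textbf{Step 4: The variance estimator.}
We may assume that $\ell^+$ is smaller than an absolute constant. Put $A=\sum_ia_i$ and $V=\sum_tV_t$. Substituting $D_{it}/(NT\sigma)=a_i/T+b_t/N+c_{it}$ into $\hat\sigma^2$ gives
\begin{equation}\label{eq:vhat}
\frac{\hat\sigma^2}{\sigma^2}-\Omega=-\frac{U^2}N-\frac{V^2}T-\frac1T\sum_i(2a_iU_i-a_i^2)-\frac1N\sum_t(2b_tV_t-b_t^2)+\frac{S^2-2AB}{NT}.
\end{equation}
We show that each term is $O(\ell^+)$ outside an event of probability $O(\rho^2+\ell^+)$.

For the first term, note that $N\ell^+\ge1$. Since $Q_0=NE\mu_1^2$, \eqref{eq:omega} gives $\ell\gtrsim Q_0^{3/2}N^{-1/2}$. Hence $N\ell^+\ge(N\ell^+)^{2/3}\gtrsim Q_0N^{1/3}$. We have $Var(U^\circ)=Q_0$, so Lemma \ref{lem:inv} and hypercontractivity give
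\[
P(U^2>N\ell^+)\le P\big((U^\circ)^2>N\ell^+/4\big)+O(\ell)\lesssim\Big(\frac{Q_0}{N\ell^+}\Big)^3+\ell\lesssim\ell^+ .
\]

The fourth term is at most $(H+2\sum_tb_t^2)/N$ in absolute value. By \eqref{eq:good}, $P(H>2)\lesssim\rho^2+\ell$. Truncation at $|b_t|\le1$ and Chebyshev's inequality give $P(\sum_tb_t^2>2)\lesssim\ell$.

These two arguments do not use $Q_0\ge1/2$, so the second and third terms follow by transposition. By Markov's inequality, the last term exceeds $\ell^+$ in absolute value with probability $O(1/(NT\ell^+))=O(\ell^+)$.

Outside an event of probability $O(\rho^2+\ell^+)$, we also have $|\Omega-1|\le1/4$, and therefore
\[
\hat\tau=\frac S{\psi_1(\Omega)}\,\{1+O(\ell^+)\}.
\]
Finally, $\sup_x|\mathcal E_1(x+ux)-\mathcal E_1(x)|\lesssim|u|$ for $|u|\le1/2$. The second claim now follows from \eqref{eq:FE}. \qed

\section{Proof of Theorem \ref{thm:rate}}

The upper bounds follow from Theorem \ref{thm:exp} and \eqref{eq:basic}. We prove the lower bounds in two cases.

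\medskip\noindent\textbf{Small $\rho$.}
The polynomials $x^2-1$ and $x^3-3x$ are linearly independent, and so are $x^2+1$, $x^3-x$ and $x^3-3x$. Since $p,q\ge0$, for $\iota=0,1$ we have
\[
\sup_x|\mathcal E_\iota(x)-\Phi(x)|\ge c(|s|+\rho)-Cs^2 .
\]
Also, $s^2\le|s|\sqrt\rho$. Theorem \ref{thm:exp} thus gives both lower bounds whenever $\rho\le\rho_0$, for a small absolute constant $\rho_0$.

\medskip\noindent\textbf{Large $\rho$.}
For $\rho>\rho_0$, it suffices to show that $\Delta_0+\ell$ and $\Delta_1+\ell^+$ are bounded away from zero. Suppose that one of them tends to zero along a sequence of arrays. By Lemma \ref{lem:inv}, the tight sequences $(S,\Omega)$ and $(S^\circ,\Omega^\circ)$ have the same subsequential limits in distribution.

If $\Delta_0+\ell\to0$, then $S^\circ\stackrel d\to N(0,1)$. Its moments are bounded, so its fourth cumulant tends to zero. But the coefficient of $z^4$ in \eqref{eq:cgf} is exact, so this cumulant equals $12q+6p\ge6\rho_0$. This is a contradiction.

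Suppose instead that $\Delta_1+\ell^+\to0$. By \eqref{eq:vhat}, $E|\hat\sigma^2/\sigma^2-\Omega|\lesssim1/(N\wedge T)\to0$. Diagonalizing $\KK$ gives, for independent standard normals $X_j$,
\begin{equation}\label{eq:diag}
\begin{split}
S^\circ&=f_0X_0+\sum_{j\ge1}\big\{f_jX_j+\tfrac12\tilde\lambda_j(X_j^2-1)\big\},\\
\Omega^\circ&=f_0^2+\sum_{j\ge1}\big\{(f_j+\tilde\lambda_jX_j)^2-\tfrac12\tilde\lambda_j^2\big\}.
\end{split}
\end{equation}
Here $f_0\ge0$, $f_0^2+\sum_{j\ge1}(f_j^2+\tilde\lambda_j^2/2)=1$, the $|\tilde\lambda_j|$ are nonincreasing, and $|\tilde\lambda_1|=\lambda_1\ge\sqrt{\rho_0}$.

Pass to a subsequence along which $f_j$ and $\tilde\lambda_j$ converge for every $j\ge1$. Note that $|\tilde\lambda_j|\le\sqrt{2/j}$. The terms with $j>J$ contribute $O(J^{-1/2})$ to each cumulant of $S^\circ$ of order at least three. Their contribution to $\Omega^\circ$ has variance $O(1/J)$, and its mean equals their contribution to $Var(S^\circ)$. The limit law is therefore again of the form \eqref{eq:diag}, with $f_0$ determined by the variance identity. We keep the same notation for the limit, and absorb into $f_0$ every term with $\tilde\lambda_j=0$.

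Since $\tilde\lambda_1\ne0$, the limit $\Omega^\circ$ has no atoms. If $P(\Omega^\circ<0)>0$, then $\liminf P(\hat\tau=+\infty)>0$, which contradicts $\Delta_1\to0$. Hence $\Omega^\circ>0$ almost surely, and $S^\circ/\sqrt{\Omega^\circ}$ must be standard normal.

Choose $J$ so large that $\sum_{j>J}(f_j+\tilde\lambda_jX_j)^2\le\tilde\lambda_1^2/8$ with probability at least $1/2$. The independent sum over $1\le j\le J$ is also at most $\tilde\lambda_1^2/8$ with positive probability. Thus, for some $M<\infty$, there is an event of probability $\pi>0$, independent of $X_0$, on which
\[
0<\Omega^\circ\le f_0^2-\tilde\lambda_1^2/4\qquad\text{and}\qquad|S^\circ-f_0X_0|\le M .
\]
In particular, $f_0>0$. With $u=\{1-\tilde\lambda_1^2/(4f_0^2)\}^{1/2}<1$, we obtain for every $x>0$
\[
P\big(S^\circ/\sqrt{\Omega^\circ}>x\big)\ge\pi\{1-\Phi(ux+M/f_0)\}.
\]
For large $x$ the right side exceeds $1-\Phi(x)$. This contradiction completes the proof. \qed

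\end{document}
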